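\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=.08in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Erdos}{Erd\H{o}s}

\title{A Short Proof of Asymptotic ``\Erdos{} meets Nash-Williams''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two conjectures from the 1970s, due to Nash-Williams and to \Erdos{}, ask for triangle decompositions of graphs of large minimum degree and for Steiner triple systems of large girth. In 2025, Delcourt, Henderson, Lesgourgues, and Postle showed that both demands can be met at once: a large $K_3$-divisible graph whose minimum degree exceeds the fractional decomposition threshold by $\eps n$ has a triangle decomposition of girth at least $g$.

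In this paper, we give a short proof of their theorem. Earlier proofs of high girth decomposition theorems fix a high girth absorber and then study how it constrains the other triangles. We instead choose the girth boosters of the absorber together with all other triangles, in one application of the Forbidden Submatchings with Reserves Theorem, whose hypotheses we check by counting vertices. We also construct the required omni-absorber directly. Apart from that matching theorem, which the original proof also uses, we need only the Chernoff--Hoeffding bounds.
\end{abstract}

\section{Introduction}

A \emph{packing} is a set of edge-disjoint triangles, and a \emph{$K_3$-decomposition} of a graph $G$ is a packing whose union is $G$. For one to exist, $G$ must be \emph{$K_3$-divisible}: its degrees are even and its number of edges is a multiple of three. Kirkman~\cite{K47} showed in 1847 that nothing more is needed when $G$ is complete, in which case the decomposition is a Steiner triple system.

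Kirkman's theorem can be strengthened by allowing $G$ to be merely dense, or by asking the decomposition to be locally sparse. The \emph{girth} of a packing is the least $k\ge2$ such that some $k$ of its triangles span at most $k+2$ vertices. A \emph{fractional $K_3$-decomposition} gives the triangles non-negative weights that add up to $1$ on every edge. Let $\delta^*_{K_3}$ be the infimum of those $c$ for which $\delta(G)\ge c\cdot v(G)$ guarantees such a weighting. Our purpose is to give a short proof of the main theorem of~\cite{DHLP}.

\begin{thm}[Delcourt, Henderson, Lesgourgues, and Postle~\cite{DHLP}]\label{thm:main}
Let $g\ge3$ be an integer, let $\eps>0$, and let $n$ be sufficiently large. If $G$ is a $K_3$-divisible graph on $n$ vertices with
\[\delta(G)\ge\Big(\max\Big\{\delta^*_{K_3},\frac34\Big\}+\eps\Big)n,\]
then $G$ has a $K_3$-decomposition of girth at least $g$.
\end{thm}

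\subsection{History of the Two Conjectures}

Nash-Williams~\cite{NW70} conjectured in 1970 that minimum degree $3n/4$ forces a large $K_3$-divisible graph to have a $K_3$-decomposition. In 2016, Barber, K\"uhn, Lo, and Osthus~\cite{BKLO} proved Theorem~\ref{thm:main} without the girth requirement. In 2026, Delcourt and Postle~\cite{DP26} showed that $\delta^*_{K_3}=3/4$ and went on to prove the conjecture itself.

\Erdos~\cite{E73} conjectured in 1973 that Steiner triple systems of girth at least $g$ exist for all large admissible orders. Approximate solutions were found by Bohman and Warnke~\cite{BW} and by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO20}. These grew into general theorems on hypergraph matchings that avoid prescribed submatchings~\cite{DP22,GJKKL}. In 2022, Kwan, Sah, Sawhney, and Simkin~\cite{KSSS} proved the conjecture by iterative absorption. In 2024, Delcourt and Postle~\cite{DPII} extended it to all Steiner systems using their method of refined absorption~\cite{DPI}.

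\subsection{History of ``\Erdos{} meets Nash-Williams''}

Glock, K\"uhn, and Osthus~\cite{GKO} conjectured in 2021 that minimum degree $3n/4$ also suffices for a decomposition of high girth. Approximate decompositions were obtained in~\cite{GJKKL} for very dense graphs, and by M.~K\"uhn~\cite{Kuhn} above the fractional threshold. Theorem~\ref{thm:main} and~\cite{DP26} together give the conjecture with $(3/4+\eps)n$ in place of $3n/4$. To our knowledge, the proof in~\cite{DHLP} is the only previous proof of Theorem~\ref{thm:main}.

\subsection{On the Novelty of This Proof}

The proof in~\cite{DHLP} starts from the refined omni-absorbers of~\cite{DPI} and moves them into $G$ using absorbers from~\cite{DKP}. It then attaches girth boosters at random. Once fixed, these boosters forbid many small sets of triangles elsewhere in $G$. Controlling those sets requires the projections and quantum omni-boosters of~\cite{DPII}, whose analysis rests on repeated use of the Kim--Vu inequality. Some single triangles become forbidden too, and the resulting irregularity is repaired by a seeding argument and a boosting lemma. Recent work of Lesgourgues and Postle~\cite{LP} on Latin squares also fixes the boosters first and then projects them.

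Our main point is that \emph{the boosters need not be fixed first}. The matching theorem that selects the bulk of the triangles can select the boosters at the same time. Then there is nothing to project, no triangle is forbidden in advance, and no seeding or repair is needed. Delcourt and Postle~\cite[Section~1.4]{DPII} raised the possibility of placing boosters by a random greedy process, and noted the difficulty of giving a booster to \emph{every} triangle that needs one. We resolve this by letting boosters use edges of the very reserve that they help to absorb.

Our second contribution is a short construction of the omni-absorber, which replaces the appeals to~\cite{DPI,DKP}. The one substantial result we quote is Theorem~\ref{thm:reserves}, a general nibble theorem that is a black box in~\cite{DHLP} as well.

The framework of reserves and refined omni-absorbers comes from~\cite{DPI}, the use of a private booster for each potential absorbing triangle from~\cite{KSSS,DPII}, and the boosters themselves from~\cite{KSSS}. Other borrowed ideas are credited, and proved, where they are used.

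\section{Proof Overview}

We identify a graph with its edge set and drop the prefix ``$K_3$-''. For a set $Z$ of triangles, $V(Z)$ is the set of vertices they span and $v(Z):=|V(Z)|$.

\subsection{Refined Absorption}

Refined absorption sets aside a sparse graph $X$, the \emph{reserve}, together with a graph $A$ that can absorb whatever part of $X$ is left at the end. We prove the following version, which is essentially the triangle case of~\cite[Theorem~2.5]{DHLP}.

\begin{thm}[Omni-Absorber]\label{thm:omni}
For every $\eps\in(0,1)$ there is $C\ge1$ with the following property. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(3/4+\eps)n$, let $\sqrt n\le\Delta\le n/C$, and let $X\subseteq G$ satisfy $\Delta(X)\le\Delta$. Then there are a graph $A\subseteq G\setminus X$ with $\Delta(A)\le C\Delta$ and a family $\cF$ of triangles of $X\cup A$ such that
\begin{enumerate}[label=\rm(\roman*)]
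\item every edge lies in at most $C$ members of $\cF$, and
\item for every divisible $L\subseteq X$, some subfamily of $\cF$ decomposes $A\cup L$.
\end{enumerate}
\end{thm}

We have no control over the girth of $\cF$. So each $F\in\cF$ will receive a \emph{booster}: a small graph $B$, edge-disjoint from $F$, such that both $B$ and $B\cup F$ have decompositions that do not use the triangle $F$. Whenever the omni-absorber calls for $F$, we decompose $B\cup F$ instead.

\subsection{Choosing the Boosters in the Nibble}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}[label=(\arabic*)]
\item Choose a random reserve $X\subseteq G$ of small constant density.
\item Take $A$ and $\cF$ from Theorem~\ref{thm:omni}, and put $J:=G\setminus(X\cup A)$.
\item For each $F\in\cF$, spread one unit of weight evenly over its boosters in $J$. Then weight the triangles of $J$ so that every edge of $J$ carries total weight exactly $1$.
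\item Round these weights, choosing edge-disjoint triangles and boosters that cover $J$, provide one booster for each $F\in\cF$, and cannot combine into a configuration of low girth. Edges of $J$ missed by the nibble are covered using two edges of $X$. Members of $\cF$ missed by the nibble get a booster inside $X$.
\end{enumerate}
The unused part of $X$ is then absorbed. Step (3) relies on the next lemma.

\begin{lem}[Regularity Boosting]\label{lem:frac}
For every $\eps\in(0,1)$ there are $\eta\in(0,1/2)$ and $C\ge1$ such that the following holds for large $n$. Let $J$ be an $n$-vertex graph with $\delta(J)\ge(\delta^*_{K_3}+\eps)n$ and let $\phi:J\to[1-\eta,1]$. Then the triangles of $J$ can be given weights in $[0,C/n]$ that add up to $\phi(e)$ on every edge $e\in J$.
\end{lem}

\subsection{Outline of the Paper}

Theorem~\ref{thm:omni} is proved in Section~\ref{s:omni} and Lemma~\ref{lem:frac} in Section~\ref{s:frac}. Section~\ref{s:girth} states the matching theorem and describes the boosters. Section~\ref{s:finish} carries out the four steps, and Section~\ref{s:remarks} has some closing remarks.

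\section{The Omni-Absorber}\label{s:omni}

\subsection{Gadgets and Their Embedding}

A \emph{gadget} is a graph with a non-empty independent set of \emph{roots} whose other vertices, called \emph{free}, can be ordered so that each has at most four neighbors among the roots and the earlier free vertices. The roots will be vertices of a host graph, and an \emph{embedding} is an injective homomorphism into the host that fixes them. Note that if $\delta(G)\ge(3/4+\eps)n$, then any set of at most four vertices has at least $4\eps n$ common neighbors.

\begin{lem}[Embedding]\label{lem:embed}
Let $\eps\in(0,1)$, $b\ge1$ and $1\le d\le\eps^2n/(15b^2)$, and let $G$ be an $n$-vertex graph with $\delta(G)\ge(3/4+\eps)n$. Consider a list of gadgets rooted in $V(G)$, each with at most $b$ vertices, such that every vertex is a root of at most $d$ of them. Then they have edge-disjoint embeddings in $G$ whose union has maximum degree at most $3b^2d/\eps$.
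\end{lem}

\begin{proof}
There are at most $bdn$ free vertices in all. We place them in order, gadget by gadget. Call a vertex of $G$ \emph{full} once it has received at least $bd/\eps$ free vertices; we never place another one there. At most $\eps n$ vertices are full. Each vertex lies in at most $d+bd/\eps+1\le3bd/\eps$ gadgets, and hence on at most $3b^2d/\eps\le\eps n/5$ used edges.

The next free vertex has at most four placed neighbors, and these have at least $4\eps n$ common neighbors in $G$. At most $\eps n+4\eps n/5+b\le2\eps n$ of those are full, are joined to one of the placed neighbors by a used edge, or already lie in the current gadget. Any other will do.
\end{proof}

The next construction is the transformer of Barber, K\"uhn, Lo, and Osthus~\cite{BKLO} (see also~\cite{Min}), applied to two Euler tours.

\begin{lem}[Absorber]\label{lem:absorber}
For every connected divisible graph $L$ with $\ell\ge1$ edges, there is a gadget $W$ with root set $V(L)$ and at most $5\ell$ vertices such that both $W$ and $W\cup L$ have decompositions.
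\end{lem}

\begin{proof}
Let $L'$ consist of $\ell/3$ triangles on new vertices, disjoint except for one common vertex. Let $x_1\dots x_\ell$ and $y_1\dots y_\ell$ be closed Euler tours of $L$ and $L'$, with indices modulo $\ell$. To form $W$, take $L'$ and a new cycle $a_1b_1z_1\,a_2b_2z_2\dots a_\ell b_\ell z_\ell$, and join both $x_i$ and $y_i$ to each of $z_{i-1},a_i,b_i,z_i$. No edge is repeated, since $x_i\ne x_{i+1}$ and $y_i\neq y_{i+1}$. The triangles
\[x_ix_{i+1}z_i,\qquad x_ia_ib_i,\qquad y_iz_{i-1}a_i,\qquad y_ib_iz_i\qquad(1\le i\le\ell)\]
decompose $(W\setminus L')\cup L$, so together with the triangles of $L'$ they decompose $W\cup L$. Exchanging $x$ and $y$ in the display gives a decomposition of $W$. To see that $W$ is a gadget, list the common vertex of $L'$, the rest of $L'$, all $z_i$, all $a_i$, and all $b_i$, in this order.
\end{proof}

\subsection{Splitting a Leftover into Triples}

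Call a function $c:\binom{[n]}2\to\mathbb Z_6$ \emph{divisible} if $\sum_{u\ne v}c(uv)$ is even for every vertex $v$ and the sum of all values of $c$ is a multiple of three. These functions form a group, which contains the indicator $1_L$ of every divisible graph $L$ on $[n]$. We split $1_L$ into pieces that each live on three vertices. Splitting all leftovers into bounded pieces is the role of the refiners of~\cite{DPI}, and sparse generating sets modulo an integer appear in the work of Keevash~\cite{Kee}. For triangles, an explicit family does the job.

\begin{lem}[Splitting]\label{lem:split}
Let $n\ge3$ and $\Delta\ge\sqrt n$, and let $X$ be a graph on $[n]$ with $\Delta(X)\le\Delta$. There is a family $\cT$ of triples, at most $18\Delta$ at each vertex, such that for every divisible $L\subseteq X$ we can write $1_L=\sum_{T\in\cT}c_T$, where each $c_T$ is divisible and supported on the pairs in $T$.
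\end{lem}

\begin{proof}
Let $k:=\lceil\sqrt n\rceil$. Form $Y$ from $X$ by adding all pairs $uv$ with $|u-v|\le k$ or $u\equiv v\pmod k$. Then $\Delta(Y)\le\Delta+2k+n/k\le6\Delta$.

For $v\ge3$, let $N_v:=\{u<v:uv\in Y\}$. The interval $I_v:=[v-k,v-1]\cap[n]$ has at least two elements, and it consists of the largest element of $N_v$ in each residue class modulo $k$ that meets $N_v$. Join consecutive elements of $I_v$, and join consecutive elements of $N_v$ within each residue class. This gives a tree $\Gamma_v\subseteq Y$ on $N_v$ of maximum degree at most three. Let
\[\cT:=\{vuu':v\ge3,\ uu'\in\Gamma_v\}.\]
A vertex $x$ is the largest element of at most $|N_x|$ triples, and lies in at most three more for each larger neighbor in $Y$. So it lies in at most $3\Delta(Y)\le18\Delta$ triples.

Suppose $c$ is divisible and supported on the edges of $Y$ inside $[v]$, where $v\ge3$. Root $\Gamma_v$ at some vertex $x$. Working from the leaves inward, for each $u\ne x$ with parent $u'$, subtract the multiple of the triangle $vuu'$ that makes the value on $vu$ zero. Now $vx$ is the only pair at $v$ that may have a non-zero value, so this value $a$ is even. Choose a neighbor $x'$ of $x$ in $\Gamma_v$, and subtract the function equal to $a$ on $vx$, to $-a$ on $xx'$, and to zero elsewhere. That function is divisible and supported in the triple $vxx'\in\cT$. What remains is divisible and supported on the edges of $Y$ inside $[v-1]$.

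Starting from $1_L$, do this for $v=n,\dots,3$. The final function is supported on one pair, where its value is both even and a multiple of three, hence zero. Let $c_T$ be the sum of the functions subtracted on $T$.
\end{proof}

\subsection{Building the Omni-Absorber}

A \emph{fake edge} on a pair of vertices is a path of length four between them~\cite{DPI}. It is a gadget rooted at its ends. Like an edge, it has $1$ edge modulo $3$, and its degrees are odd exactly at its ends.

\begin{proof}[Proof of Theorem~\ref{thm:omni}]
Implicit constants in this proof depend only on $\eps$, and $C$ is chosen large compared to all of them. In particular, deleting a graph of maximum degree $O(\Delta)$ from $G$ leaves minimum degree at least $(3/4+\eps/2)n$, so Lemma~\ref{lem:embed} applies to what remains.

Let $V(G)=[n]$ and take $\cT$ from Lemma~\ref{lem:split}. For each pair $f$ contained in a triple of $\cT$, list the triples containing it as $T_1,\dots,T_h$. For each $i<h$, create six fake edges on $f$ and make them \emph{available} to $T_i$ and $T_{i+1}$. If $f\in X$, make the edge $f$ itself available to $T_1$. Every vertex is an end of $O(\Delta)$ fake edges, so we can embed all fake edges edge-disjointly in $G\setminus X$, with union $A_0$ of maximum degree $O(\Delta)$.

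Let $H_T$ be the union of the edges and fake edges available to $T$. It has at most $3(12\cdot4+1)=147$ edges, and each edge of $X\cup A_0$ lies in at most two graphs $H_T$. For each $T\in\cT$ and each non-empty connected divisible $H\subseteq H_T$, take a gadget $W_{T,H}$ for $H$ from Lemma~\ref{lem:absorber}. Every vertex is a root of $O(\Delta)$ of these, so we can embed them edge-disjointly in $G\setminus(X\cup A_0)$ with maximum degree $O(\Delta)$. Let $A$ be their union together with $A_0$. Fix decompositions of all graphs $W_{T,H}$ and $W_{T,H}\cup H$, and let $\cF$ consist of the triangles that occur in them. Then $\Delta(A)\le C\Delta$. Each edge lies in $O(1)$ of the graphs $W_{T,H}\cup H$, which gives (i).

For (ii), write $1_L=\sum_Tc_T$ as in Lemma~\ref{lem:split}; in particular, each edge of $L$ lies in a triple of $\cT$. Consider a pair $f$ with list $T_1,\dots,T_h$. The \emph{copies} of $f$ are the fake edges on $f$, together with $f$ itself if $f\in L$. We share them out as follows. If $f\in L$, give it to $T_1$. Then, for $i=1,\dots,h-1$, divide the six fake edges available to $T_i$ and $T_{i+1}$ between these two triples so that $T_i$ ends up with $c_{T_i}(f)$ copies modulo $6$. There are $6(h-1)+1_L(f)$ copies in all, so $T_h$ ends up with $c_{T_h}(f)$ copies modulo $6$ as well.

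Doing this for every $f$ partitions $A_0\cup L$ into graphs $L_T\subseteq H_T$. Each $L_T$ is divisible because $c_T$ is, and is connected or empty because any two pairs in $T$ meet. Decompose $W_{T,L_T}\cup L_T$ for each non-empty $L_T$, and decompose every other $W_{T,H}$ on its own.
\end{proof}

\section{Regularity Boosting}\label{s:frac}

Lemma~\ref{lem:frac} needs only the averaging part of the argument in~\cite{DHLP}, which we give in probabilistic form. It uses the fact that small random vertex sets inherit the minimum degree (see~\cite{FK,Lang,Kuhn}), and the device of deleting a single edge, which~\cite{DHLP} credits to Montgomery.

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Write $\delta^*:=\delta^*_{K_3}$. Let $s$ be large in terms of $\eps$, and put $\eta:=s^{-2}$. Let $S$ be a uniformly random set of $s$ vertices, and call $S$ \emph{good} if $\delta(J[S])\ge(\delta^*+\eps/2)s+1$. For $e\in J$, let $q_e:=\mathbb P[S\text{ is good}\mid e\subseteq S]$. Given that $S$ contains $e$ and a vertex $v$, the number of neighbors of $v$ in the rest of $S$ is hypergeometric with mean at least $(\delta^*+\eps)s-4$. Hoeffding's inequality~\cite{Hoe} and a union bound over $v\in S$ give $q_e\ge1-s\exp(-\eps^2s/8)\ge1-\eta$.

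Define $r_e$ by $q_e(1-r_e)=(1-\eta)\phi(e)$. Then $0\le r_e\le2\eta$, so the $r_e$ add up to at most $1$ over the edges of any $J[S]$. Define a random graph $H$ as follows. If $S$ is not good, $H$ is empty. If $S$ is good, $H$ is obtained from $J[S]$ by deleting at most one edge, with $e$ being deleted with probability $r_e$. By the definition of $\delta^*$, the graph $H$ always has a fractional decomposition $w_H$, which we extend by zero to all triangles of $J$.

Let $\pi:=\binom s2/\binom n2$ and $w:=\mathbb E[w_H]/((1-\eta)\pi)$. On an edge $e$, the weights $\mathbb E[w_H]$ add up to $\mathbb P[e\in H]=\pi q_e(1-r_e)$, so the weights $w$ add up to $\phi(e)$. Finally, $w_H\le1$, so every triangle $T$ has
\[w(T)\le\frac{\mathbb P[V(T)\subseteq S]}{(1-\eta)\pi}=\frac{s-2}{(1-\eta)(n-2)}\le\frac{2s}n.\qedhere\]
\end{proof}

\section{High Girth Tools}\label{s:girth}

\subsection{Forbidden Submatchings with Reserves}

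We use the following theorem of Delcourt and Postle~\cite{DP22}, as formulated in~\cite[Theorem~2.10]{DPII}. Joos, Mubayi, and Smith~\cite{JMS} proved a theorem of this kind by a different method.

\begin{thm}[Forbidden Submatchings with Reserves]\label{thm:reserves}
For all integers $r,g\ge2$ and every $\beta\in(0,1)$, there is $\alpha>0$ such that the following holds for all large $D$. Let $\cH_1$ and $\cH_2$ be $r$-uniform hypergraphs, let $P:=V(\cH_1)\cap V(\cH_2)$, and suppose that each edge of $\cH_2$ has exactly one vertex in $P$. Let $\cC$ be a family of matchings of $\cH_1\cup\cH_2$, each with between $2$ and $g$ edges. Write $\Delta_{s,j}$ for the largest number of $s$-edge members of $\cC$ that contain $j$ given edges. Assume that
\begin{enumerate}[label=\rm(\roman*)]
\item in $\cH_1$, all degrees are at most $D$, and those in $P$ are at least $D-D^{1-\beta}$;
\item in $\cH_2$, the degrees outside $P$ are at most $D$, and those in $P$ are at least $D^{1-\alpha}$;
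\item any two vertices lie in at most $D^{1-\beta}$ common edges of $\cH_1\cup\cH_2$;
\item $\Delta_{s,1}\le\alpha D^{s-1}\log D$ for $3\le s\le g$, and $\Delta_{s,j}\le D^{s-j-\beta}$ for all other $1\le j<s\le g$.
\end{enumerate}
Then $\cH_1\cup\cH_2$ has a matching that covers $P$ and contains no member of $\cC$.
\end{thm}

The cited statement is slightly more general. It places three conditions on the two-edge members of $\cC$ (degree, $2$-codegree, and common $2$-degree), each of which follows from $\Delta_{2,1}\le D^{1-\beta}$.

We restate the theorem with weights. Let $P$ and $R$ be disjoint finite sets. A \emph{tile} $t$ is an object that has a weight $w(t)\ge0$ and \emph{covers} a non-empty subset of $P\cup R$. Each tile is designated either \emph{main} or \emph{spare}. A main tile covers only elements of $P$, and a spare tile covers exactly one element of $P$. A \emph{matching} is a set of tiles that covers no element twice.

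\begin{cor}\label{cor:weighted}
Let $K\ge2$ be an integer and let $n$ be large in terms of $K$. Suppose we have at most $n^K$ tiles, each covering at most $K$ elements, and a family $\cC$ of matchings, each with between $2$ and $K$ tiles. Assume that
\begin{enumerate}[label=\rm(W\arabic*)]
\item the main tiles covering any $x\in P$ have total weight $1$;
\item the spare tiles covering $x$ have total weight at least $1/K$ if $x\in P$, and at most $1$ if $x\in R$;
\item the tiles covering any two given elements have total weight at most $K/n$;
\item for all $1\le j<s\le K$ and every set $S$ of $j$ tiles,
\[\sum_{\substack{S\subseteq S'\in\cC\\|S'|=s}}\ \prod_{t\in S'\setminus S}w(t)\le\begin{cases}K&\text{if $j=1$ and $s\ge3$,}\\K/n&\text{otherwise.}\end{cases}\]
\end{enumerate}
Then some matching covers $P$ and contains no member of $\cC$.
\end{cor}

\begin{proof}
Let $D:=n^{K+1}$ and $\beta:=1/(2K+2)$, so that $D^\beta=\sqrt n$. Replace each tile $t$ by $\lfloor Dw(t)\rfloor$ hyperedges, each consisting of the elements covered by $t$, padded to size $K+1$ with new vertices of degree one. Main tiles give $\cH_1$ and spare tiles give $\cH_2$. Forbid every set obtained from a member of $\cC$ by choosing one hyperedge for each of its tiles.

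Rounding lowers each degree by at most $n^K=D/n$, so (W1)--(W3) give (i)--(iii) for large $n$. Moreover, $\Delta_{s,j}$ is at most $D^{s-j}$ times the bound in (W4), which gives (iv). Now apply Theorem~\ref{thm:reserves} with $r=K+1$ and $g=K$.
\end{proof}

\subsection{Girth Boosters}

Our boosters are the spheres of Kwan, Sah, Sawhney, and Simkin~\cite{KSSS}. Put $m:=2g+1$.

\begin{definition}[Sphere]
Let $F=ub_0b_m$ be a triangle. Add new vertices $u',b_1,\dots,b_{m-1}$, form the cycle $b_0b_1\dots b_m$ (the \emph{rim}), and join the two \emph{poles} $u,u'$ to all rim vertices. A \emph{face} is a triangle formed by a rim edge and a pole; thus $F$ is a face. The \emph{sphere rooted at $F$} is the graph $B$ obtained by deleting the three edges of $F$.
\end{definition}

The order $u',b_1,\dots,b_{m-1}$ shows that $B$ is a gadget with root set $V(F)$ and $m$ free vertices. The rim has even length, so there are two ways to assign the poles alternately to its edges. Each gives a decomposition of $B\cup F$, and exactly one of them contains $F$. Hence \emph{both $B$ and $B\cup F$ decompose into faces other than $F$}.

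\begin{lem}\label{lem:sphere}
Let $Z$ be a packing of at most $g$ faces of the sphere rooted at $F$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $|Z|\ge2$, then $v(Z)\ge|Z|+3$.
\item If $F\notin Z$, then $V(Z)$ contains at least $|Z|$ free vertices.
\end{enumerate}
\end{lem}

\begin{proof}
The faces in $Z$ have distinct rim edges. Since $|Z|<m$, these miss some edge $e$ of the path $b_0b_1\dots b_m$. So they form $k$ disjoint paths for some $k$, and span $|Z|+k$ rim vertices. If $k\ge2$, adding one pole gives (a). If $k=1$ and $|Z|\geq 2$, then both poles occur, since edge-disjoint faces on consecutive rim edges have different poles. This again gives (a).

For (b), map each face of $Z$ whose rim edge lies on the path $b_0b_1\dots b_m$ to the end of that edge nearer to $e$ along the path. The only other possible face is $u'b_0b_m$, which we map to $u'$. This is an injection from $Z$ to the free vertices in $V(Z)$.
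\end{proof}

\section{Finishing: Proof of Theorem~\ref{thm:main}}\label{s:finish}

We may assume $\eps<1/4$. Let $p>0$ be small in terms of $g$ and $\eps$, let $K$ be large in terms of $g$, $\eps$ and $p$, and let $n$ be large. Implicit constants depend only on $g$ and $\eps$, and not on $p$.

\subsection{The Reserve and the Tiles}

Put each edge of $G$ into $X$ independently with probability $p$. By the Chernoff bound, we can fix an outcome in which $\Delta(X)\le2pn$ and every set of at most four vertices has at least $p^4\eps n$ common neighbors in $X$. Take $A$ and $\cF$ from Theorem~\ref{thm:omni} with $\Delta=2pn$, and let $J:=G\setminus(X\cup A)$. Since $\Delta(X\cup A)=O(pn)$, we have $\delta(J)\ge(\max\{\delta^*_{K_3},3/4\}+\eps/2)n$. By Theorem~\ref{thm:omni}(i), every pair of vertices lies in $O(1)$ members of $\cF$, every vertex lies in $O(pn)$ members, and $|\cF|=O(pn^2)$.

For each $F\in\cF$, fix a sphere rooted at $F$. Placing its free vertices in order shows that it has $N_F\ge(\eps n)^m$ embeddings in $J$, and at least $(p^4\eps n/2)^m$ embeddings in $X$.

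We apply Corollary~\ref{cor:weighted} with $P:=E(J)\cup\cF$ and $R:=E(X)$. There are two kinds of tiles.

\medskip\noindent\textbf{Sphere tiles.} For each $F\in\cF$, every embedding of its sphere in $J$ is a main tile of weight $1/N_F$, and every embedding in $X$ is a spare tile of weight $n^{-m}$. Such a tile covers the $3m$ edges of the embedded sphere and the element $F\in P$. It does not cover the edges of $F$. Each sphere tile has weight $O(n^{-m})$. Hence the sphere tiles that have $i$ given vertices among their roots and $k$ given vertices among their free vertices have total weight
\begin{equation}\label{eq:weight}
O(pn^{2-i-k})\quad\text{if }i\le1,\qquad\qquad O(n^{-k})\quad\text{if }i\ge2.
\end{equation}
Let $\lambda(e)$ be the total weight of the sphere tiles covering an edge $e$. Every edge of a sphere has a free end, so~\eqref{eq:weight} with $(i,k)=(1,1)$ and $(0,2)$ gives $\lambda(e)=O(p)$.

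\medskip\noindent\textbf{Triangle tiles.} As $p$ is small, Lemma~\ref{lem:frac} applies to $J$ with $\eps/2$ and $\phi:=1-\lambda$. Every triangle of $J$ is a main tile, with the weight given by that lemma. Every triangle with one edge in $J$ and two in $X$ is a spare tile of weight $1/n$. A triangle tile covers its three edges and has weight $O(1/n)$. We regard all its vertices as free.

\medskip
There are at most $n^K$ tiles, and (W1) holds by construction. The spare tiles covering $x$ have total weight at least $p^4\eps$ if $x\in J$, at least $(p^4\eps/2)^m$ if $x\in\cF$, and at most $\lambda(x)+2\Delta(X)/n\le1$ if $x\in X$. This is (W2).

\subsection{Two Estimates}

Say that a triangle tile \emph{offers} itself, and that a sphere tile \emph{offers} all its faces other than its root triangle. A tile offers a packing if it offers each triangle in it.

\begin{claim}\label{cl:three}
The tiles that contain three given vertices, at least one of them as a free vertex, have total weight $O(1/n)$.
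\end{claim}

\begin{proof}
At most one triangle tile qualifies. For sphere tiles, use~\eqref{eq:weight} with $(i,k)=(0,3)$, $(1,2)$ and $(2,1)$.
\end{proof}

This gives (W3). Indeed, no tile covers two members of $\cF$, so we may assume that one of the two given elements is an edge. The two elements then span between three and five vertices. A tile covering both contains all these vertices, and one end of the edge is free in it.

\begin{claim}\label{cl:spread}
If $Z$ is a packing with $1\le|Z|\le g$, then the tiles offering $Z$ have total weight $O(n^{-|Z|})$.
\end{claim}

\begin{proof}
At most one triangle tile offers $Z$, and only if $|Z|=1$. A sphere tile offering $Z$ splits $V(Z)$, in one of $O(1)$ ways, into $i$ roots and $k$ free vertices. By Lemma~\ref{lem:sphere}, we have $k\ge|Z|$ and $i+k\ge|Z|+2$, the latter being trivial if $|Z|=1$. So both bounds in~\eqref{eq:weight} are $O(n^{-|Z|})$.
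\end{proof}

\subsection{The Forbidden Submatchings}

An \emph{\Erdos{} configuration} is a packing $Z$ that is minimal under inclusion subject to $2\le|Z|\le g$ and $v(Z)\le|Z|+2$. A packing that contains none has girth greater than $g$. Two edge-disjoint triangles span at least five vertices, so $|Z|\ge3$. By minimality, every non-empty $Z'\subsetneq Z$ satisfies
\begin{equation}\label{eq:minimal}
v(Z')\ge|Z'|+2,\qquad\text{with strict inequality if }|Z'|\ge2.
\end{equation}
Let $\cC$ consist of the matchings $\{t_1,\dots,t_s\}$ with $s\ge2$ for which some \Erdos{} configuration $Z$ has a partition into non-empty sets $Z_1,\dots,Z_s$ such that $t_i$ offers $Z_i$ for each $i$. Note that $s\le g$.

\begin{claim}
Condition {\rm(W4)} holds.
\end{claim}

\begin{proof}
Fix $1\le j<s\le g$ and $S=\{t_1,\dots,t_j\}$. We first choose $Z_1,\dots,Z_s$ and then the remaining tiles. There are $O(1)$ choices for $Z_1,\dots,Z_j$ and for $k:=|Z\setminus Z'|$, where $Z':=Z_1\cup\dots\cup Z_j$. By~\eqref{eq:minimal}, $Z$ has at most $k$ vertices outside $V(Z')$, and at most $k-1$ if $j\ge2$. So there are $O(n^k)$ choices for $Z_{j+1},\dots,Z_s$, and $O(n^{k-1})$ if $j\ge2$. For each choice, Claim~\ref{cl:spread} shows that the sum of $w(t_{j+1})\cdots w(t_s)$ over tiles offering these packings is $O(n^{-k})$. Hence the sum in (W4) is $O(1)$, and it is $O(1/n)$ if $j\ge2$.

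It remains to obtain $O(1/n)$ when $j=1$ and $s=2$. Let $U:=V(Z_1)\cap V(Z_2)$. One of $Z_1,Z_2$ has at least two triangles, so~\eqref{eq:minimal} gives $|U|=v(Z_1)+v(Z_2)-v(Z)\ge3$.

Suppose $U$ contains no free vertex of $t_2$. Then $t_2$ is a sphere tile and $U=V(F)$, where $F$ is its root triangle. By Lemma~\ref{lem:sphere}(b), $Z_2$ has at least $|Z_2|$ vertices outside $V(Z_1)$. Therefore $v(Z_1)\le v(Z)-|Z_2|\le|Z_1|+2$, and~\eqref{eq:minimal} forces $|Z_1|=1$. Thus $Z_1=\{F\}$, and $Z$ is a packing of faces of $t_2$, contrary to Lemma~\ref{lem:sphere}(a).

So $t_2$ contains three vertices of $t_1$, at least one of which is free in $t_2$. Since $t_1$ has $O(1)$ vertices, Claim~\ref{cl:three} bounds the total weight of all such $t_2$ by $O(1/n)$.
\end{proof}

\subsection{Absorbing the Leftover}

By Corollary~\ref{cor:weighted}, there is a matching $M$ that covers $P$ and contains no member of $\cC$. For each $F\in\cF$, it contains exactly one sphere $B_F$ rooted at $F$. Let $L$ be the set of edges of $X$ not covered by $M$. Then $G$ is the edge-disjoint union of $L$, $A$, and the triangles and spheres in $M$. The spheres have decompositions, and so does $A$, by Theorem~\ref{thm:omni}(ii) applied to the empty graph. As $G$ is divisible, so is $L$. Hence some $\cQ\subseteq\cF$ decomposes $A\cup L$.

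Now $G$ is the edge-disjoint union of the triangle tiles in $M$, the graphs $B_F\cup F$ for $F\in\cQ$, and the graphs $B_F$ for $F\in\cF\setminus\cQ$. Decompose each graph of the last two kinds into faces other than $F$. This gives a decomposition of $G$ in which every triangle is offered by a tile of $M$.

Suppose it contains an \Erdos{} configuration, and assign each triangle of that configuration to a tile of $M$ that offers it. By Lemma~\ref{lem:sphere}(a), at least two tiles are used. These tiles form a member of $\cC$ contained in $M$, a contradiction. So the decomposition has girth greater than $g$. \qed

\section{Concluding Remarks}\label{s:remarks}

Taking $G=K_n$, and using any bound $\delta^*_{K_3}<1$, the argument gives a short derivation of \Erdos{}' Conjecture from Theorem~\ref{thm:reserves}.

We have treated only triangles, and have not reproved the extension to $K_q$-decompositions given in~\cite{DHLP}. Section~\ref{s:finish} uses little about spheres beyond their many embeddings, their two decompositions and the vertex counts in Lemma~\ref{lem:sphere}. It would be interesting to see whether choosing boosters in the nibble also shortens the proof of the High Girth Existence Conjecture~\cite{DPII}.

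Finally, the slack $\eps n$ is used both to embed gadgets and to prove Lemma~\ref{lem:frac}. Our argument therefore does not reach the exact bound $3n/4$ conjectured in~\cite{GKO}.

\end{document}
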